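\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vev}[1]{\langle #1\rangle}

\begin{document}

\title{\bf The Complete Two-Loop Gaugino Mass\\ of Higgsed Messenger Sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chiral messengers that become massive by higgsing have been proposed as a cure for
gaugino screening in semi-direct gauge mediation. We compute the full two-loop
gaugino mass for a general weakly coupled, higgsed messenger sector and general
hidden current correlators. The messenger masses enter only through the gradient
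of the logarithm of their determinant, for any ordering of the messenger, higgsing
and hidden scales. For the known quiver model we obtain a closed form. Higgsino
exchange, which had been left out, reverses the sign of the mass and keeps heavy
messengers from decoupling. Chirality turns out to be neither necessary nor
sufficient for unscreening. A renormalizable extension of the quiver has gauginos
as heavy as the sfermions, with no tachyons for either sign of the messenger
supertrace.
\end{abstract}

\section{Introduction}

In semi-direct gauge mediation \cite{Randall,SVW} the messengers feel supersymmetry
(SUSY) breaking only through a gauge group $G_h$ that they share with the hidden
sector. Power counting suggests a mass for the gaugino of the visible group $G_v$
at order $g_v^2g_h^4$. It would come from two-loop graphs with one insertion of a
hidden current correlator (we do not count the correlator as a loop). For messengers
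with an explicit mass these graphs cancel \cite{AGLR,ABFM1}. This is an instance of
gaugino screening \cite{AGLR,DKSS,CHW}.

Argurio, Bertolini, Ferretti and Mariotti \cite{ABFM2} proposed to avoid the
cancellation with chiral messengers, whose mass comes from a Higgs field $S$. In a
three-node quiver they summed the gaugino exchange graphs, found a non-zero
integral, and evaluated it in several limits. The expectation value of $S$ was a
free parameter. Their gauginos are lighter than the sfermions by a factor
$\alpha_h/4\pi$, and their sfermion squared masses are positive only if the
messenger supertrace is negative.

Here we sum all two-loop graphs, for any messenger mass matrix $\M(S)$, any weakly
coupled gauge group and any Higgs superpotential $W_0(S)$. The result is
\begin{equation}
\label{main}
\boxed{\;m_\lambda=\ell\,\frac{\alpha_v}{4\pi}\;
\frac{\partial\log\det\M}{\partial S^i}\bigg|_{S=v}
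\Big[\,\PP\,\A\,v+W^{+}\,(\tilde m^2v)^*\Big]^i\;}
\end{equation}
Here $\ell$ is the messenger index, $\PP$ is the orthogonal projector on the kernel
of the matrix $W_{ij}=\partial_i\partial_jW_0(v)$, and $W^+$ is the Moore--Penrose
inverse of that matrix. The matrices $\A$ and $\tilde m^2$ are one-loop integrals of
the dressed gauge propagators, given in (\ref{Am}). They do not involve the
messengers.

Formula (\ref{main}) improves on \cite{ABFM2} in three ways. First, it includes the
exchange of the fermion in $S$. These graphs are of the same order as those kept in
\cite{ABFM2}, however small the Yukawa coupling. They reverse the sign of the answer
and remove its dependence on the messenger mass. Second, it shows when unscreening
occurs. In particular, a messenger sector with an isolated R-symmetric vacuum is
screened even if it is chiral. Third, its second term allows a ratio
$m_\lambda/m_{sf}$ of order one with all moduli fixed.

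Several ingredients are known. The one-loop relation between gaugino masses and
$\log\det\M$ is due to Giudice and Rattazzi \cite{GR}. The matrix $\tilde m^2$ is the
soft mass of higgsed general gauge mediation \cite{IS}. The matrix $\A$ generalizes
the $A$-term found for a minimal hidden sector in \cite{KMT}. That paper, like the
work on $Z'$ mediation \cite{LPWY}, also gives the gaugino mass induced by massless
charged matter. Turning a soft scalar mass into an $F$-term by a superpotential is
the mechanism of the early models of gauge mediation \cite{DNS,NTY}. Screening in the
presence of Yukawa couplings or strong dynamics is studied in \cite{KLLTY,GM,IIN}.
The new point is that the two terms in (\ref{main}) are the entire two-loop answer.
This holds even when the loop momenta far exceed the messenger masses, so that the
messengers cannot be replaced by a local operator from the start.

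Section \ref{wave} anticipates the result with a leading-logarithm argument.
Section \ref{direct} derives (\ref{main}) from Feynman graphs and deduces the
screening criterion. Section \ref{model} treats the quiver of \cite{ABFM2}, and
section \ref{pheno} the sfermion masses and an unsplit spectrum.

\section{Wave function renormalization with a Higgs field}
\label{wave}

This section is heuristic and is not used in the derivation. Take one messenger pair
with $W=yS\tilde\Phi\Phi$, and normalize all wave functions to one at a high scale
$\mu_0$. In the formalism of \cite{AGLR} the gaugino mass is
$m_\lambda=-g_v^2R|_{\theta^2}$, where $R$ is the real coupling superfield. Below
its threshold $\mu_X$ the pair contributes
\begin{equation}
\label{R}
\delta R=-\frac{\ell}{16\pi^2}\left[\log\frac{\mu_X^2}{\mu_0^2}
+\log Z_\Phi Z_{\tilde\Phi}\right],\qquad
\mu_X^2=\frac{|yS|^2}{Z_\Phi Z_{\tilde\Phi}}\,,
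\end{equation}
with the wave functions evaluated at $\mu_X$. Only the product
$Z_\Phi Z_{\tilde\Phi}$ appears, and it cancels. The screening of the messenger wave
functions therefore does not need $Z_\Phi=Z_{\tilde\Phi}$, and it applies to chiral
messengers too. What is left is $m_\lambda=\ell(\alpha_v/4\pi)F_S/S$.

The difference from an explicit mass is that $S$ is a field, with its own wave
function $Z_S$. Along a flat direction the equation of motion of $F_S$ gives
$F_S/S=-\log Z_S|_{\theta^2}$. We can compare this with the result for messengers
that stay massless, where only the second term in (\ref{R}) breaks SUSY:
\begin{equation}
\label{compare}
m_\lambda^{\rm massive}=-\ell\,\frac{\alpha_v}{4\pi}\log Z_S\Big|_{\theta^2},\qquad
m_\lambda^{\rm massless}=+\ell\,\frac{\alpha_v}{4\pi}
\log Z_\Phi Z_{\tilde\Phi}\Big|_{\theta^2}.
\end{equation}
In the quiver of \cite{ABFM2}, $\tilde\Phi$ is neutral under $G_h$, while $S$ and
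$\Phi$ have the same Casimir. The two expressions are then equal and opposite.

If instead a superpotential gives $S$ a large mass, the scalar shifts and cancels
this $F$-term, so screening should return. The same contrast between light and
heavy threshold fields is familiar from deflected anomaly mediation \cite{PR}. We
now confirm both expectations, including all terms that are not logarithmic.

\section{Direct evaluation of all two-loop graphs}
\label{direct}

\paragraph{Set-up.}
Let $G\supset G_h$ be a weakly coupled gauge group under which the light visible
matter is neutral. The messengers are a column $\Phi$ of $n$ copies of a
representation $r$ of $G_v$ and a row $\tilde\Phi$ of $n$ copies of $\bar r$. The
generators of $G_v$ are traceless on $r$, and $\ell$ is twice the Dynkin index, so
$\ell=1$ for the $\mathbf 5$ of $SU(5)$. The fields $S^i$ are $G_v$ singlets. The
K\"ahler potential is canonical and
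\begin{equation}
W=\tilde\Phi\,\M(S)\,\Phi+W_0(S).
\end{equation}
We absorb the gauge couplings of $G$ in its generators, which act as
$\delta_a\Phi=T_a\Phi$, $\delta_a\tilde\Phi=-\tilde\Phi\tilde T_a$ and
$\delta_aS=t_aS$. Gauge invariance of $W$ gives
\begin{equation}
\label{inv}
(t_aS)^i\partial_i\M=\tilde T_a\M-\M T_a .
\end{equation}
Cancellation of the $G\,G_v^2$ anomaly means $\tr T_a=\tr\tilde T_a$, so
$\det\M(S)$ is gauge invariant.

We expand around a supersymmetric vacuum $S=v$ with $\det\M(v)\neq0$. The vector
mass matrix is $(m_V^2)_{ab}=2v^\dagger t_at_bv$, which is symmetric by
$D$-flatness. The components of $\Phi$, $\tilde\Phi$ and $S$ are called
$(\phi,\psi)$, $(\tilde\phi,\tilde\psi)$ and $(v+\delta S,\rho,F)$. We use the spinor
conventions of \cite{DHM} with metric $(+,-,-,-)$. A gaugino couples as
$-\sqrt2(\phi^\dagger T_a\psi)\lambda^a+{\rm h.c.}$, and $m_\lambda$ is the
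coefficient of $-\frac12\lambda_v\lambda_v$ at zero momentum and at order $g_v^2$.

The hidden sector leaves $G_h$ unbroken and has no $D$-tadpole. As in
\cite{MSS,ABFM1,ABFM2}, it enters through its current correlators,
\begin{equation}
\label{dL}
\delta\Lag=\tfrac12DC_0D+\bar\lambda\,C_{1/2}\,i\bar\sigma\!\cdot\!\partial\lambda
-\tfrac14F_{\mu\nu}C_1F^{\mu\nu}-\tfrac12(\lambda\,m_h\lambda+{\rm h.c.}).
\end{equation}
The matrices $C_s$ and $m_h=g_h^2MB(k^2/M^2)$ are of order $g_h^2$ and are supported
on $G_h$. Here $M$ is the hidden scale. Throughout, $k$ is a Euclidean momentum and
$\int_k=\int d^4k/(2\pi)^4$. We keep (\ref{dL}) to all orders in the propagators,
and define
\begin{equation}
\label{props}
\begin{aligned}
\Z&=1+C_{1/2}+m_V^2/k^2, &\qquad
\Delta_{1/2}&=\big(k^2\Z+m_h^*\Z^{-1}m_h\big)^{-1},\\
\B&=\Z^{-1}m_h\Delta_{1/2}, &
\Delta_{0,1}&=\big(k^2(1+C_{0,1})+m_V^2\big)^{-1}.
\end{aligned}
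\end{equation}
We will show that the two-loop gaugino mass is (\ref{main}), with
\begin{equation}
\label{Am}
\A=\{t_a,t_b\}\int_k\frac{\B^{ab}}{k^2}\,,\qquad
\tilde m^2=\tfrac12\{t_a,t_b\}\int_k\big(\Delta_0-4\Delta_{1/2}+3\Delta_1\big)^{ab}.
\end{equation}
The loop expansion is reliable when the induced shifts of the vacuum are small, and
the induced soft terms are small compared with the non-zero supersymmetric masses.
No ordering of the messenger masses, $m_V$, $m_h$ and $M$ is assumed otherwise.

\paragraph{The graphs that contribute.}
We work in Wess--Zumino and Landau gauge and keep the auxiliary fields $F$ and $D$.
Differentiating $(t_aS)^i\partial_iW_0=0$ at the vacuum, once and then twice, gives
\begin{equation}
\label{Wid}
W_{ij}(t_av)^j=0,\qquad W_{ijk}(t_av)^j(t_bv)^k=-W_{ij}(t_at_bv)^j .
\end{equation}
The gauge multiplet mixes with $S$ through $-\sqrt2(v^\dagger t_a\rho)\lambda^a
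+D^av^\dagger t_a\delta S+{\rm h.c.}$ We complete the squares by writing
\begin{equation}
\label{shift}
\rho=\chi^at_av+\rho_0,\qquad i\bar\sigma\!\cdot\!\partial\chi^a=\sqrt2\,\bar\lambda^a,
\qquad \delta S=\frac{D^a}{k^2}\,t_av+\delta S_0 .
\end{equation}
By the first identity in (\ref{Wid}) the superpotential masses do not see these
shifts. So $\rho_0$, $\delta S_0$ and $F$ decouple from the gauge multiplet at
quadratic order, and their propagators do not depend on $\delta\Lag$. The gaugino
kinetic matrix becomes $\Z$. Mode by mode, the remaining contractions that we need
are
\begin{equation}
\label{contr}
\begin{aligned}
\vev{\bar\lambda^a\bar\lambda^b}&=-2\int_k\B^{ab}, &\qquad
\vev{\bar\lambda^a\,i\bar\sigma\!\cdot\!\partial\lambda^b}&=2\int_kk^2\Delta_{1/2}^{ba},\\
\vev{D^aD^b}&=-\int_kk^2\Delta_0^{ab}, &
\vev{A^a_\mu A^{b\mu}}&=-3\int_k\Delta_1^{ab}.
\end{aligned}
\end{equation}

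Both visible gauginos must attach to the same messenger loop, because the generators
of $G_v$ are traceless. At two loops, this messenger loop either has two more legs
joined by a propagator, or one more leg ending on a one-loop tadpole.

The messenger Lagrangian has an R-symmetry with $R(\Phi)=R(\tilde\Phi)=1$ and
$R(S)=0$, whatever $W_0$ is. The extra legs must therefore carry total charge $-2$.
There are three possibilities:
\begin{enumerate}
\item a single $F$;
\item two fermions chosen from $\rho$ and $\bar\lambda$;
\item $F$ together with one of $\delta S$, $\delta S^\dagger$, $A_\mu$, $D$.
\end{enumerate}
Since $m_\lambda$ vanishes for $\delta\Lag=0$, we may subtract the same computation
with $\delta\Lag=0$. This removes every one-loop contraction of $\rho_0$,
$\delta S_0$, $F$ or messenger fields. Case 3 drops out, and in case 2 we may put
$\rho=\chi^at_av$.

\paragraph{The messenger loop.}
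Choose bases in which $\M\equiv\M(v)$ is diagonal and positive. Take $\lambda_v$
constant and along a Cartan generator. For a messenger component of weight $e$ let
$\eta=\sqrt2\,g_ve\lambda_v$. Define the matrices
\begin{equation}
\Omega=\sqrt2\,\bar\lambda^aT_a,\quad
\tilde\Omega=\sqrt2\,\bar\lambda^a\tilde T_a,\quad
Y=\rho^i\partial_i\M,\quad
\M_F=F^i\partial_i\M-\tfrac12\rho^i\rho^j\partial_i\partial_j\M .
\end{equation}
The relevant interactions are
\begin{equation}
\Lag_{\rm int}=-(\phi^\dagger\eta+\tilde\phi Y)\psi
+\tilde\phi\,\tilde\Omega\,\bar{\tilde\psi}
-\tilde\psi\,(Y\phi-\eta\tilde\phi^\dagger)-\bar\psi\,\Omega\,\phi
+\tilde\phi\,\M_F\,\phi .
\end{equation}
The vertices $Y$ are the ones absent from the graphs of \cite{ABFM2}.

Write $P=p\cdot\sigma$, $\bar P=p\cdot\bar\sigma$ and $\D=(p^2-\M^2)^{-1}$, with $p$
a Minkowski momentum. Integrating out the Dirac fermion $(\psi,\bar{\tilde\psi})$
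leaves the kinetic operator $\D^{-1}-\Pi$ for the scalars
$(\phi,\tilde\phi^\dagger)$, where
\begin{equation}
\begin{aligned}
\Pi_{11}&=\eta\,\D\,(\M Y+P\Omega), \qquad\qquad
\Pi_{12}=-\eta\eta\,\M\D,\\
\Pi_{22}&=(\tilde\Omega\bar P-Y\M)\,\D\,\eta,\\
\Pi_{21}&=Y\D(\M Y+P\Omega)-\tilde\Omega\,\D(\bar PY+\M\Omega)-\M_F .
\end{aligned}
\end{equation}
In $\Gamma=i\,{\rm Tr}\log(\D^{-1}-\Pi)$ the term with $j$ factors of $\Pi$ has
exactly $j$ factors of $\eta$. The term we want is thus
\begin{equation}
\label{Gamma}
\Gamma=-i\,{\rm Tr}\Big[\tfrac12(\D\Pi_{11})^2+\tfrac12(\D\Pi_{22})^2
+\D\Pi_{12}\D\Pi_{21}\Big].
\end{equation}
Each trace converges absolutely, so no regulator is needed and momenta may be
shifted.

Label the two messenger lines between the fermionic insertions by $(I,p)$ and
$(J,p')$, with $p-p'$ fixed. Call their masses $m$ and $m'$, and put
\[
d=p^2-m^2,\qquad d'=p'^2-m'^2,\qquad s=p\cdot p' .
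\]
Let $\chi$ and $\tilde\chi$ be the $IJ$ entries of $\chi^aT_a$ and
$\chi^a\tilde T_a$ at momentum $p-p'$. A prime on any quantity means
$(I,p)\leftrightarrow(J,p')$. Equations (\ref{inv}) and (\ref{shift}) give
\begin{equation}
\label{onshell}
Y=m'\tilde\chi-m\chi,\qquad \Omega=(\bar P-\bar P')\chi,\qquad
\tilde\Omega=(\bar P-\bar P')\tilde\chi .
\end{equation}
The $IJ$ entries of $\Pi_{11}$ and $\Pi_{22}$ are $\eta u/d$ and
$\eta\tilde u/d'$, with
\begin{equation}
\begin{aligned}
u&=mY+P\Omega=(d-P\bar P')\chi+mm'\tilde\chi,\\
\tilde u&=-m'Y-P'\tilde\Omega=(d'-P'\bar P)\tilde\chi+mm'\chi .
\end{aligned}
\end{equation}
The line $(J,p')$ contributes $z/d'$ to the $II$ entry of $\Pi_{21}$, where
$z=Yu'-\tilde\Omega(\bar P'Y'+m'\Omega')$. Using
$(\eta u)(\eta u')=-\frac12(\eta\eta)(uu')$, and with a sum over the external
momentum understood, (\ref{Gamma}) becomes
\begin{equation}
\label{Leff0}
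\Lag_{\rm eff}=i\,\eta\eta\int\!\frac{d^4p}{(2\pi)^4}\left\{
\sum_{I,J}\left[\frac{uu'+\tilde u\tilde u'}{4d^2d'^2}+\frac{m\,z}{d^3d'}\right]
-\sum_I\frac{m\,(\M_F)_{II}}{d^3}\right\}.
\end{equation}

To reduce the spinor products we use
$\xi\sigma^\mu\bar\sigma^\nu\zeta=\zeta\sigma^\nu\bar\sigma^\mu\xi$,
$\bar\xi\bar\sigma^\mu\zeta=-\zeta\sigma^\mu\bar\xi$ and
$(P'\bar P)^2=2sP'\bar P-p^2p'^2$. There is only one external momentum, so under the
integral a single factor $P'\bar P$ or $P\bar P'$ can be replaced by $s$. We find
\begin{align}
uu'+\tilde u\tilde u'&\to
\big[2s^2-(s+m^2)d'-(s+m'^2)d\big](\chi\chi'+\tilde\chi\tilde\chi')\nonumber\\
&\qquad+2mm'\big[(d-s)\chi\tilde\chi'+(d'-s)\tilde\chi\chi'\big],\\
z&\to m(s-d')(\chi\chi'+\tilde\chi\tilde\chi')-m^2m'\,\chi\tilde\chi'
+m'(d'-p^2)\,\tilde\chi\chi' .
\end{align}
Relabelling $(I,p)\leftrightarrow(J,p')$ lets us symmetrize the coefficient of
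$\chi\chi'+\tilde\chi\tilde\chi'$ and turn $\tilde\chi\chi'$ into
$\chi\tilde\chi'$. The square bracket in (\ref{Leff0}) then equals
$K_1(\chi\chi'+\tilde\chi\tilde\chi')+K_2\,\chi\tilde\chi'$, with
\begin{align}
K_1&=\frac{s^2}{2d^2d'^2}-\frac{s+m^2}{4d^2d'}-\frac{s+m'^2}{4dd'^2}
+\frac{sm^2}{2d^3d'}+\frac{sm'^2}{2dd'^3}-\frac{m^2}{2d^3}-\frac{m'^2}{2d'^3}\,,\\
K_2&=mm'\left[\frac1{d'^3}-\frac{s}{d^2d'^2}-\frac{m^2}{d^3d'}
-\frac{m'^2}{dd'^3}\right].
\end{align}

All the terms that involve both lines add up to total derivatives. Let $\Box$ be the
d'Alembertian in $p$ at fixed $p-p'$. From $\partial_\mu d^{-1}=-2p_\mu/d^2$,
$\Box d^{-1}=8m^2/d^3$, $\partial_\mu s=(p+p')_\mu$ and $\Box s=8$ one gets
\begin{equation}
\label{total}
K_1=\frac1{16}\,\Box\frac{s}{dd'}-\frac{m^2}{2d^3}-\frac{m'^2}{2d'^3}\,,\qquad
K_2=mm'\left[\frac1{d'^3}-\frac18\,\Box\frac1{dd'}\right].
\end{equation}
The functions $1/(dd')$ and $s/(dd')-1/d$ fall at least as fast as $p^{-3}$, so they
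give no surface term. The only integral left is
$\int\frac{d^4p}{(2\pi)^4}\,m^2/d^3=-i/32\pi^2$. Therefore
\begin{equation}
\label{K}
\int\!\frac{d^4p}{(2\pi)^4}K_1=-\frac{i}{64\pi^2}+\frac{i}{32\pi^2}
=\frac{i}{64\pi^2}\,,\qquad
\int\!\frac{d^4p}{(2\pi)^4}K_2=-\frac{i}{32\pi^2}\,\frac{m}{m'}\,.
\end{equation}
Neither depends on the external momentum. By (\ref{onshell}),
\[
\sum_{I,J}\Big[\chi\chi'+\tilde\chi\tilde\chi'-2\frac{m}{m'}\chi\tilde\chi'\Big]
=\sum_{I,J}\frac{YY'}{mm'}=\tr\big(\M^{-1}Y\M^{-1}Y\big).
\]
Let $U=\log\det\M(S)$, with subscripts denoting derivatives at $v$. We have shown
that, at every momentum,
\begin{equation}
\label{Leff}
\begin{aligned}
\Lag_{\rm eff}&=-\frac{\eta\eta}{32\pi^2}
\tr\Big[\M^{-1}\M_F+\tfrac12\M^{-1}Y\M^{-1}Y\Big]\\
&=-\frac{\eta\eta}{32\pi^2}\Big[U_iF^i-\tfrac12U_{ij}\rho^i\rho^j\Big].
\end{aligned}
\end{equation}
The sum over weights replaces $\eta\eta$ by $\ell g_v^2\lambda_v\lambda_v$.

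\paragraph{The second loop.}
Equation (\ref{shift}) implies $2\bar\lambda^a\bar\lambda^b=-k^2\chi^a\chi^b$ for
modes of opposite momentum. So (\ref{contr}) gives
$\vev{\chi^a\chi^b}=4\int_k\B^{ab}/k^2$, that is,
$\A=\frac12\vev{\chi^a\chi^b}t_at_b$. Gauge invariance of $U$ gives
$U_{ij}(t_av)^i(t_bv)^j=-U_i(t_at_bv)^i$. The expectation value of (\ref{Leff})
is then
\begin{equation}
\label{mF}
m_\lambda=\ell\,\frac{\alpha_v}{4\pi}\,U_i\,\F^i,\qquad \F\equiv\vev F+\A v .
\end{equation}

It remains to find the tadpole $\vev F$. The equation of motion of $F$ at one loop is
\begin{equation}
\vev{F^i}^*=-W_{ij}\vev{\delta S^j}-\tfrac12W_{ijk}\vev{\delta S^j\delta S^k}.
\end{equation}
After our subtraction, $\vev{\delta S^j\delta S^k}$ is a combination of the tensors
$(t_av)^j(t_bv)^k$. By (\ref{Wid}) the right side lies in the image of the symmetric
matrix $W_{ij}$. Hence $\vev F$ is orthogonal to its kernel, and
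\begin{equation}
\label{par}
\PP\F=\PP\A v .
\end{equation}

The equation of motion of $S^i$ at one loop is
\begin{equation}
\begin{aligned}
0={}&W_{ij}\vev{F^j}-\tfrac12W_{ijk}\vev{\rho^j\rho^k}+\vev{D^a}(v^\dagger t_a)_i\\
&+\vev{D^a(\delta S^\dagger t_a)_i}-\sqrt2\,\vev{\bar\lambda^a(\bar\rho\,t_a)_i}
+\vev{A^a_\mu A^{b\mu}}(v^\dagger t_at_b)_i .
\end{aligned}
\end{equation}
By (\ref{Wid}) the first two terms add up to $W_{ij}\F^j$. By (\ref{shift}) and
(\ref{contr}) the last three are $(v^\dagger t_at_b)_i$ times
$-\int_k\Delta_0^{ab}$, $4\int_k\Delta_{1/2}^{ab}$ and $-3\int_k\Delta_1^{ab}$.
Any part antisymmetric in $a,b$ can be absorbed in $\vev{D^a}$. Thus
\begin{equation}
\label{perp}
W_{ij}\F^j=(\tilde m^2v)^*_i-\vev{D^a}(t_av)^*_i .
\end{equation}
We apply $W^+$, which annihilates $(t_av)^*$ and obeys $W^+W=1-\PP$. This gives
$(1-\PP)\F=W^+(\tilde m^2v)^*$. Together with (\ref{mF}) and (\ref{par}), it
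establishes (\ref{main}).

The components of (\ref{perp}) along the kernel do not involve $\F$. They fix
$\vev{D^a}$ and, if there are moduli, say that $v$ extremizes their radiative
potential. If a modulus is instead held fixed by hand, as in \cite{ABFM2}, the
linear source that holds it enters only these components. Formula (\ref{main})
applies in both cases.

\paragraph{Checks.}
For constant $\M$ we recover the cancellation of \cite{ABFM1}. The $F$-term in
(\ref{Leff}) is the usual one-loop result.

Next, drop the vertices $Y$ and take equal masses. Then
$uu'\to-s\,\Omega\Omega'$, $\tilde u\tilde u'\to-s\,\tilde\Omega\tilde\Omega'$ and
$z\to-m\,\tilde\Omega\Omega'$. Since $\Box(1/dd')$ integrates to zero,
$m^2/(d^3d')$ can be replaced by $-s/(2d^2d'^2)$. The fermion bilinear in
(\ref{Leff}) is then multiplied by
\begin{equation}
\label{partial}
-16\pi^2k^2L_b(k^2,m^2),\qquad
L_b=\int_l\frac{l\cdot(l-k)}{(l^2+m^2)^2\,[(l-k)^2+m^2]^2}\,.
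\end{equation}
This reproduces the integral of \cite{ABFM2}, including its normalization, up to
an overall sign that can be absorbed in the phase of $\lambda_v$. The ratio
(\ref{partial}) between the partial and the full sum is independent of that phase.

Finally, take $G=U(1)$ and a hidden pair of unit charge with mass $M+\theta^2F_h$.
At first order in $F_h$,
$m_h=\frac{\alpha_h}{2\pi}\frac{F_h}{M}\int_0^1d\xi\,[1+\xi(1-\xi)k^2/M^2]^{-1}$.
For a Higgs field of unit charge and $\delta=m_V^2/M^2$, (\ref{Am}) gives
\[
\A=\Big(\frac{\alpha_h}{2\pi}\Big)^2\frac{F_h}{M}\int_0^1\!d\xi\int_0^\infty\!
\frac{x\,dx}{(x+\delta)^2\,[1+\xi(1-\xi)x]}\,.
\]
The double integral behaves as $1-\log\delta$ at small $\delta$ and as
$2\log\delta/\delta$ at large $\delta$. Both limits agree with the $A$-term obtained
from the two-loop K\"ahler potential in \cite{KMT}, eqs.~(2.8), (2.9) and (2.15).

\paragraph{When screening survives.}
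Formula (\ref{main}) has the following consequence.
\begin{quote}
\emph{Suppose that every component of $S$ is either eaten or massive. Suppose also
that $W$ has an R-symmetry which commutes with $G$ and leaves $v$ invariant. Then
$m_\lambda=0$ at two loops, for all hidden correlators and all messenger
representations.}
\end{quote}
Indeed, under the first assumption the image of $\PP$ is spanned by the vectors
$t_av$. Since $U_i(t_av)^i=0$, the first term of (\ref{main}) vanishes. Under the
second assumption $\det\M$ has a definite R-charge, which must be zero because
$\det\M(v)\ne0$. So $U_i$ is supported on fields of charge zero. The same is true of
$\tilde m^2v$. But $W_{ij}$, and hence $W^+$, only connects fields whose charges add
up to two. The second term vanishes as well.

There are thus only two ways to unscreen at this order. Either $\det\M$ varies along
a massless direction that is not eaten, or the messenger sector has no such
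R-symmetry.

\section{The quiver model of chiral messengers}
\label{model}

The model of \cite{ABFM2} has $G=SU(N)_h\times SU(N)_m$, with $N=5$ there. The field
$\Phi$ is a fundamental of $SU(N)_h$, $\tilde\Phi$ is an antifundamental of
$SU(N)_m$, and $S$ is a bifundamental. One has $\M=yS$ and $W_0=0$, and the vacuum is
$S=v\mathbf 1$. So $\PP=1$ and $W^+=0$. As in \cite{ABFM2} we set $C_{1/2}=0$.

For each adjoint index the vector mass matrix has rank one, with eigenvector
$(g_h,-g_m)$ and eigenvalue $m_V^2=(g_h^2+g_m^2)v^2$. Let
$\kappa=g_m^2/(g_h^2+g_m^2)$. Since $m_h$ also has rank one, (\ref{props}) gives
\begin{equation}
\B^{ab}=\frac{m_h\,(\Z^{-1})^{ah}(\Z^{-1})^{bh}}
{k^2+|m_h|^2\,[(\Z^{-1})^{hh}]^2}\,,\qquad a,b\in\{h,m\},
\end{equation}
where
\[
(\Z^{-1})^{hh}=\frac{k^2+\kappa m_V^2}{k^2+m_V^2}\,,\qquad
g_h(\Z^{-1})^{hh}-g_m(\Z^{-1})^{mh}=\frac{g_hk^2}{k^2+m_V^2}\,.
\]
On the vacuum, $t_at_b\B^{ab}$ acts as
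$\frac{N^2-1}{2N}(g_h^2\B^{hh}-2g_hg_m\B^{hm}+g_m^2\B^{mm})$. Also $U_iv^i=N$. With
$x=k^2$, the complete two-loop mass is
\begin{equation}
\label{quiver}
m_\lambda=\ell\,(N^2-1)\,\frac{\alpha_v}{4\pi}\frac{\alpha_h}{4\pi}
\int_0^\infty\!dx\,\frac{m_h(x)\,x^2}{x(x+m_V^2)^2+|m_h(x)|^2(x+\kappa m_V^2)^2}\,.
\end{equation}
It does not depend on $y$.

For the step function used in \cite{ABFM2}, $m_h(x)=m_{\lambda_h}\Theta(M^2-x)$ with
$m_{\lambda_h}>0$, the integral is elementary. Let $\omega_1,\omega_2,\omega_3$ be
the eigenvalues of the mass matrix of $(\lambda_h,\lambda_m,\rho)$, which are the
roots of
\begin{equation}
\omega^3-m_{\lambda_h}\omega^2-m_V^2\,\omega+\kappa\,m_{\lambda_h}m_V^2=0 .
\end{equation}
The denominator in (\ref{quiver}) is the squared modulus of this polynomial at
$\omega=i\sqrt x$, so it equals $\prod_j(x+\omega_j^2)$. Partial fractions give
\begin{equation}
\label{closed}
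m_\lambda=\ell\,(N^2-1)\,\frac{\alpha_v}{4\pi}\frac{\alpha_h}{4\pi}\,m_{\lambda_h}
\sum_{j=1}^3\frac{\omega_j^4}{\prod_{l\ne j}(\omega_j^2-\omega_l^2)}
\log\Big(1+\frac{M^2}{\omega_j^2}\Big).
\end{equation}
The sum tends to $\log(1+M^2/m_{\lambda_h}^2)$ as $m_V\to0$. It tends to
$\log(1+M^2/m_V^2)-M^2/(M^2+m_V^2)$ as $m_{\lambda_h}\to0$.

Gaugino exchange alone multiplies the integrand of (\ref{quiver}) by the factor
(\ref{partial}). For light messengers, $yv\ll k$, this factor is $-1$. The omitted
graphs are then $-2$ times the retained ones, as (\ref{compare}) suggested. They
survive at small $y$ because $y$ also sets the messenger mass. This is visible in
(\ref{total}): the terms $m^2/d^3$ are absent for strictly massless messengers, but
their integral is the same for every $m>0$.

For heavy messengers, $yv\gg k$, the factor is $-k^2/(3y^2v^2)$. Gaugino exchange
alone would thus give a logarithm cut off at $yv$, and a mass falling as
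$M^2/(yv)^2$ for $yv\gg M$. In the full result the logarithm extends down to
$\max(m_V,m_{\lambda_h})$, and there is no suppression for $yv\gg M$. Only the
higgsing scale has to lie below $M$.

Two variations show the role of chirality. First, fix the modulus by adding a
singlet $X$ with $W_0\propto X(\det S-v^N)$, which is renormalizable for $N=2$. All
Higgs fields are now eaten or massive, and there is an R-symmetry with $R(X)=2$. By
the criterion of section \ref{direct}, the tadpole cancels (\ref{quiver}) exactly.
This is so however long the range of running between $M$ and $v$. Chiral messengers
are therefore not sufficient for unscreening.

Second, take $G=G_h=SU(2)$, vector-like doublet messengers, and an adjoint Higgs
with $\M=m_0+yS$, $W_0=0$ and $S={\rm diag}(v,-v)$. Here
$\det\M=m_0^2-y^2v^2$, and $\sum_at_at_a=2g_h^2$ on the vacuum. With $\B$ the
propagator of the two broken gauginos, (\ref{main}) gives
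\begin{equation}
m_\lambda=-\ell\,\frac{\alpha_v}{4\pi}\,
\frac{8g_h^2\,y^2v^2}{m_0^2-y^2v^2}\int_k\frac{\B}{k^2}\,.
\end{equation}
This is non-zero although a bare mass is allowed and present. Chiral messengers are
therefore not necessary either.

\section{Sfermion masses and an unsplit spectrum}
\label{pheno}

Let $m_\Phi^2$ be the soft mass that $G_h$ gives to a fundamental. For a generic
hidden sector $|m_\Phi|\sim m_{\lambda_h}$. The resulting supertrace produces
sfermion masses of order $(\alpha_v/4\pi)|m_\Phi|$, with squared masses of sign
opposite to $m_\Phi^2$ \cite{PT,ABFM1}. The first term of (\ref{main}) then gives
$m_\lambda/m_{sf}\sim\alpha_h/4\pi$ up to logarithms, as estimated in \cite{ABFM2}.
We now use the second term to remove this suppression. The mechanism is that of
\cite{DNS,NTY}, applied to the charged field that gives mass to chiral messengers.

Take the quiver with $N=2$ and $\ell=1$. Add one $G_v$-singlet copy of the messenger
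pair, which cancels the global $SU(2)$ anomalies and gets its mass from $S$. Add also
two doublets of $SU(2)_h$, forming a $2\times2$ matrix $E$, and two singlets
$X_{1,2}$. The Higgs superpotential is
\begin{equation}
\label{Wmodel}
W_0=hX_1(\det S-v^2)+hX_2(\det E-w^2)+\mu X_1X_2 ,
\end{equation}
with positive parameters satisfying $v\ll w$, $\mu\lesssim hw$ and $g_hw\ll M$.

In the vacuum $S=v\mathbf 1$, $E=w\mathbf 1$, $X_{1,2}=0$, the group $G$ is fully
broken and six components of $S$ and $E$ are eaten. The other two are
$\hat S=\tr\delta S/\sqrt2$ and $\hat E=\tr\delta E/\sqrt2$. They pair up with the
singlets through
\begin{equation}
W_0=\sqrt2\,hv\,X_1\hat S+\sqrt2\,hw\,X_2\hat E+\mu X_1X_2+\dots
\end{equation}
and get masses of order $hv$ and $hw$. No modulus is left, so only the second term
of (\ref{main}) contributes.

Since $g_hw\ll M$, the matrix $\tilde m^2$ acts on $E$ as $m_\Phi^2$, up to small
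corrections. The $\hat E$ and $X_1$ components of (\ref{perp}) read
\begin{equation}
\sqrt2\,hw\,\F^{X_2}=\sqrt2\,w\,m_\Phi^2,\qquad
\sqrt2\,hv\,\F^{\hat S}+\mu\,\F^{X_2}=0 .
\end{equation}
With $\partial U/\partial\hat S=\sqrt2/v$ we obtain
\begin{equation}
\label{Lambda}
m_\lambda=2\,\frac{\alpha_v}{4\pi}\,\Lambda,\qquad
\Lambda\equiv\frac{\F^{\hat S}}{\sqrt2\,v}=-\frac{\mu\,m_\Phi^2}{2h^2v^2}\,.
\end{equation}

A sfermion with Casimir $c_f$ receives the usual gauge-mediated mass from $\Lambda$
\cite{GR}. It also receives a supertrace contribution \cite{PT}, whose leading
logarithm follows from the two-loop running
$dm_{sf}^2/d\log Q=8c_f(\alpha_v/4\pi)^2\sum_rT_rm_r^2$ \cite{MV}. Here $Q$ is the
renormalization scale, $T_r$ is the Dynkin index, and $\sum_rT_rm_r^2=m_\Phi^2$. At
lowest order in the couplings,
\begin{equation}
\label{msf}
m_{sf}^2=4c_f\Big(\frac{\alpha_v}{4\pi}\Big)^2
\Big[\Lambda^2-m_\Phi^2\log\frac{M^2}{y^2v^2}+O(m_\Phi^2)\Big],
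\end{equation}
summed over the factors of $G_v$.

We must check that the first term can dominate within the range of the expansion.
Let $\A_E\sim(\alpha_h/4\pi)m_{\lambda_h}\log(M^2/g_h^2w^2)$ be the value of $\A$ on
$E$. For $|\Lambda|>|m_\Phi|$ the equations of motion of the auxiliary fields give
shifts of order
\[
h\vev{X_1}\sim\Lambda,\qquad
\frac{\vev{\hat S}}{v}\sim\frac{|m_\Phi^2|+\mu|\A_E|}{h^2v^2}\,,\qquad
\frac{\vev{\hat E}}{w}\sim\frac{|m_\Phi^2|+\mu|\Lambda|}{h^2w^2}\,.
\]
The shifts are small, and $\Lambda^2$ dominates (\ref{msf}), in the window
\begin{equation}
\label{window}
|m_\Phi|\,\log^{1/2}\frac{M^2}{y^2v^2}\ \ll\ |\Lambda|\ \ll\
\min\Big(hv,\ yv,\ g_mv,\ \Big|\frac{m_\Phi^2}{\A_E}\Big|\Big).
\end{equation}
This window is open at weak coupling, because $|m_\Phi^2/\A_E|$ exceeds $|m_\Phi|$
by an inverse loop factor. Inside it every scalar of the messenger sector has a
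supersymmetric mass much larger than its soft terms, so the vacuum is locally
stable. The sfermion squared masses are positive for either sign of $m_\Phi^2$, and
for a single gauge factor
\begin{equation}
\frac{|m_\lambda|}{m_{sf}}\simeq\frac1{\sqrt{c_f}}\,.
\end{equation}

As an illustration take $\alpha_h/4\pi=10^{-3}$ and a hidden sector with
$M=10^{12}$~GeV whose small splittings give
$|m_\Phi|\simeq m_{\lambda_h}\simeq3\times10^4$~GeV. Choose $w=10^{11}$~GeV,
$\mu=2\times10^{10}$~GeV, $v=10^7$~GeV and $h=y=g_m=0.5$. Then
$|\Lambda|\simeq3.6\times10^5$~GeV, which puts the gluino and the squarks at a few
TeV. The supertrace term in (\ref{msf}) is about $17\%$ of $\Lambda^2$, and the shift
of $S$ is of order $10\%$.

The price of this spectrum is the hierarchy $w\gg v$, which is an input. The
superpotential (\ref{Wmodel}) also has a distant vacuum at $S=E=0$, and we claim
only local stability. Finally, (\ref{main}) is a perturbative result. It does not
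cover the variant suggested in \cite{ABFM2} in which $SU(N)_m$ confines.

\end{document}
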